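\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}

\title{Novikov's growth conjecture in dimension three: counting turns of separatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Novikov's exponential growth conjecture for closed three-manifolds.
It holds, even on the universal cover, for every closed Morse $1$-form and every smooth Riemannian metric whose gradient satisfies the transversality condition.
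Then we show that the generating series of the incidence coefficients extend meromorphically to the half-plane $\re s>0$, that is, to the unit disc in the case of a circle-valued function.
This domain cannot be enlarged.
The proof expresses the incidence coefficients through the numbers of turns that separatrices make around each other.
It also applies to gradient-like fields with saddle-foci, provided that the separatrices approach the saddle-foci at most doubly exponentially fast.
\end{abstract}

\section{Introduction: growth of incidence coefficients}

The Novikov complex \cite{N81} of a Morse map $f\colon M\to S^1$ counts, with signs, the gradient lines that join critical points of adjacent indices.
A line may go around the circle many times, so an entry of the boundary operator is a series $\sum n_kt^k$.
Novikov conjectured that the integers $n_k$ grow at most exponentially, possibly under a genericity or analyticity assumption.
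See \cite[p.~229]{N93}, \cite[p.~83]{A} and \cite{P1} for the versions of this conjecture.

On surfaces the series are finite, so the problem begins in dimension three.
This is also the dimension in which the Novikov complex is related to the Seiberg--Witten invariants \cite{HL1}.
Pajitnov \cite{P1,P2} proved the conjecture, together with rationality of the series, for a $C^0$-open and $C^0$-dense set of transverse gradient-like fields.
He also gave examples with arbitrarily small radius of convergence \cite{P3}.
Burghelea and Haller \cite{BH} deduced a stronger estimate, in which each homotopy class of lines is counted separately, from a hypothesis on the volumes of unstable manifolds.
They verified this hypothesis on a $C^0$-dense set.
These results hold in all dimensions, but they do not apply to an arbitrary given gradient.

We prove the stronger estimate for \emph{all} transverse gradients in dimension three, and find the largest domain to which the series can always be continued.

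A related count appears in the work of Ilyashenko, Kudryashov and Schurov \cite{IKS} on sparkling saddle connections.
They count the turns made by an outgoing and an incoming separatrix.
The number of turns has a topological meaning, and the correspondence maps of saddles determine it up to a bounded error.
In \cite{IKS} this recovers a function of the eigenvalues from the topology of a family.
Here a similar link runs in the opposite direction: the eigenvalues bound the numbers of turns, and the numbers of turns bound the Novikov complex.
Our treatment of the variational equation near a saddle, and the scale $\log(-\log\eps)$, also have counterparts in \cite{IKS}.

Three ideas are borrowed from other works.
Transporting homology classes from level to level is Pajitnov's homological gradient descent \cite{P1}.
The matrix $K$ of Section~\ref{sub:K} is modelled on the kneading matrix of Milnor and Thurston \cite{MT}.
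Uniform bounds for the winding of a pair of orbits of a disc diffeomorphism are used by Gambaudo and Ghys \cite{GG}.

\subsection{Basic definitions and notation}

Throughout, $M$ is a closed connected three-manifold, not necessarily orientable.
Forms, metrics and vector fields are $C^\infty$.

\begin{definition}
Let $\omega$ be a closed $1$-form.
A vector field $v$ is \emph{gradient-like} for $\omega$ if its zeros are hyperbolic and $\omega(v)<0$ at all other points.
It is \emph{transverse} if the stable and unstable manifolds of its zeros intersect transversally.
\end{definition}

The \emph{index} of a zero is the dimension of its unstable manifold.
Zeros of index $1$ or $2$ are \emph{saddles}.
A saddle with non-real eigenvalues is a \emph{saddle-focus}.
The main example of a gradient-like field is the Riemannian gradient of a Morse form, defined by $g(v,\cdot)=-\omega$.
It has no saddle-foci, because its linear parts are self-adjoint.

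A saddle of index $1$ has two \emph{outgoing separatrices}, the branches of its unstable manifold.
A saddle of index $2$ has two \emph{incoming separatrices}.

Let $v$ be transverse, and orient the unstable manifolds.
Take zeros $p$, $q$ with $\ind p=\ind q+1$, and a homotopy class $\gamma$ of paths from $p$ to $q$.
The \emph{incidence coefficient} $n(\gamma)$ is the signed number of orbits in this class; the set of these orbits is finite.
Put
\[
E(\gamma)=-\int_\gamma\omega,\qquad N_{pq}(s)=\sum_\gamma n(\gamma)e^{-sE(\gamma)}.
\]
By a \emph{circle-valued function} we mean a map $f\colon M\to\R/\Z$ that is onto on fundamental groups.
For $\omega=df$ the series $N_{pq}$ is, up to a factor $e^{cs}$, the Laurent series $n_{pq}(t)=\sum n_kt^k$ in $t=e^{-s}$.

\subsection{Main results}

\begin{theorem}\label{thm:growth}
Let $v$ be a transverse gradient-like field for $\omega$ without saddle-foci, for instance a transverse Riemannian gradient.
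Then there is $C$ such that for all $p$, $q$ as above and all $L\ge0$,
\begin{equation}\label{eq:growth}
\sum_{E(\gamma)\le L}|n(\gamma)|\le Ce^{CL}.
\end{equation}
\end{theorem}

Thus $N_{pq}(s)$ converges absolutely for large $\re s$.

\begin{theorem}\label{thm:mero}
Under the same assumptions, $N_{pq}$ extends meromorphically to the half-plane $\re s>0$.
For a circle-valued function, $n_{pq}(t)$ extends meromorphically to the unit disc.
\end{theorem}

The unit disc is optimal, as the next theorem shows for the series $\sum t^{k!}$.

\begin{theorem}\label{thm:real}
For any sequence $c_k\in\{0,1\}$ there are a circle-valued Morse function on $S^2\times S^1$ with four critical points and a transverse Riemannian gradient of it such that $n_{pq}(t)=\sum_{k\ge1}c_kt^k$ for some $p$, $q$.
\end{theorem}

Now allow saddle-foci, and let $\omega=df$.
Mark a point on each separatrix.
From this point follow the separatrix away from its saddle until $f$ has changed by $k$, or to the end if this never happens.
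Let $\eps_k$ be the minimum of $1/3$ and the distance from these arcs to the set of saddle-foci.
Transversality gives $\eps_k>0$.
Put
\[
\kappa(v)=\limsup_{k\to\infty}\frac{\log(-\log\eps_k)}{k}.
\]
This number does not depend on the marked points or on the metric.

\begin{theorem}\label{thm:foci}
Let $v$ be a transverse gradient-like field for a circle-valued function, and let $\kappa(v)<\infty$.
Then \eqref{eq:growth} holds, and $n_{pq}(t)$ extends meromorphically to the disc $|t|<e^{-\kappa(v)}$.
\end{theorem}

Below, $C$ and $c$ denote positive constants that depend only on $v$, $\omega$ and the auxiliary objects fixed in Section~\ref{sec:growth}.

\section{Exponential growth}\label{sec:growth}

In this section we prove \eqref{eq:growth} modulo Lemma~\ref{lem:main}, whose proof occupies Section~\ref{sec:turns}.
If $\ind p$ equals $1$ or $3$, at most two orbits join $p$ to $q$.
If $\omega$ is exact, there are finitely many.
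So we assume that $\ind p=2$, $\ind q=1$ and $[\omega]\neq0$.

\subsection{Sparkling saddle connections: a heuristic description}

This subsection is not used in the proofs.
Suppose that an outgoing separatrix of one saddle coincides with an incoming separatrix of another, and split this connection by $\eps$.
On a cross-section we get two points $x$, $y$ at distance $\eps$.
The trace of $W^u(p)$ may contain an arc ending at $x$, and the trace of $W^s(q)$ an arc ending at $y$.
Their intersection number contributes to an incidence coefficient.

If both saddles are saddle-foci, the arcs are spirals; cf.\ \cite{BD}.
Let them make $N_e(\eps)$ and $N_i(\eps)$ turns before they reach the scale $\eps$.
The contribution is then $\pm(N_e-N_i)+O(1)$, and it jumps exactly at saddle connections.
Both counting functions are of order $-\log\eps$.
Their limit ratio plays the role of the relative density of \cite{IKS}.
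When it differs from $1$, the connections accumulate at $\eps=0$, and a single coefficient can become arbitrarily large.

We show that such winding is the only obstacle to exponential growth, and that it is bounded at saddles with real eigenvalues.

\subsection{Cross-sections and chains}

\subsubsection{Reduction to a circle-valued function}

Put $\pi=\pi_1(M)$.
The cohomology classes that vanish on the kernel of $[\omega]\colon\pi\to\R$ form a subspace in which rational classes are dense.
Represent a basis of it by forms that vanish near the zeros of $v$.
Adding a small combination of these forms to $\omega$ and multiplying by a positive number, we obtain the differential of a circle-valued function $f$ with
\begin{equation}\label{eq:compare}
c\,|\omega(v)|\le-df(v)\le C|\omega(v)|,\qquad \ker[\omega]\subset\ker[df].
\end{equation}
If $\omega=df$ from the start, we keep $f$.
After adding a small function that is locally constant near the zeros, $f$ takes distinct values at distinct zeros.

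Choose levels $V_0,\dots,V_{\sigma-1}$ of $f$, numbered cyclically along the flow, with exactly one zero in each slab between consecutive levels.
Let $V$ be their union.
A tilde denotes the preimage in the universal cover $\wt M$.
The surface $\wt V$ is the union of levels $\wt V_j$, $j\in\Z$, of a lift of $f$.
An element $g\in\pi$ takes $\wt V_j$ to $\wt V_{j+\sigma\deg g}$, where $\deg g=-\int_gdf$.

\subsubsection{The passage map}

Let $\Psi$ send a point of $V$ or $\wt V$ to the next intersection of its orbit with this surface.
Its form on $V_j$ depends on the zero in the following slab.
\begin{itemize}
\item A sink absorbs a spherical component, and a source creates one. On the other components $\Psi$ is a diffeomorphism.
\item For a saddle $q$ of index $1$, the stable manifold leaves the slab through a circle $B_q\subset V_j$, and the unstable one through points $x_q^\pm\in V_{j+1}$.
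The map $\Psi\colon V_j\setminus B_q\to V_{j+1}\setminus\{x_q^\pm\}$ is a diffeomorphism that shrinks the two sides of $B_q$ to these points.
\item For a saddle $p$ of index $2$ the picture is reversed. There are points $y_p^\pm\in V_j$, a circle $A_p\subset V_{j+1}$, and a diffeomorphism $\Psi\colon V_j\setminus\{y_p^\pm\}\to V_{j+1}\setminus A_p$.
\end{itemize}

Let $X$ and $Y$ be the intersections of $V$ with all outgoing and all incoming separatrices, respectively.
These sets are at most countable, but need not be discrete.
Let $B$ be the union of the circles $B_q$.
By transversality, $X$ misses $Y\cup B$, and $Y$ misses the unstable manifolds of the saddles of index $2$.

Let $Y_k\subset Y$ be the finite set formed by the last $k$ points of each incoming separatrix.
The points of $Y_1$, that is, the points $y^\pm_p$, are called \emph{terminal}.

\subsubsection{Chains}

For each $y\in Y$ orient a small circle around $y$.
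This is the \emph{meridian} $\mu_y$; we use the same notation for its lifts.
A \emph{chain} is a finite integer singular $1$-chain in $\wt V\setminus\wt Y$, plus a formal integer combination of meridians of points of $\wt Y$ that lie in a compact set.

We write $z\sim z'$ if the following holds for every $k\ge0$: after the meridians of points outside $\wt Y_k$ are dropped, and the others are realized by sufficiently small circles, $z-z'$ is a boundary in $\wt V\setminus\wt Y_k$.
If $U$ is a singular $2$-chain in $\wt V$ whose boundary misses $\wt Y$, then
\begin{equation}\label{eq:U}
\partial U\sim\sum_{y\in\wt Y}U(y)\mu_y,
\end{equation}
where $U(y)$ is the local degree of $U$ at $y$.
For $U$ contained in a disc, $U(y)$ is the number of turns of $\partial U$ around $y$.

A chain is \emph{admissible} if its paths have ends outside $\wt B$ and meet $\wt B$ finitely many times.
To define its image under $\Psi$, cut the paths at $\wt B$, transport the pieces, and complete them by their limit points $x^\pm_q$.
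Pieces absorbed by a sink are dropped.
A non-terminal meridian $\mu_y$ goes to $\pm\mu_{\Psi y}$, and a terminal one goes to $\pm A_p$.
We have
\begin{equation}\label{eq:boundary}
\partial\Psi z=\Psi\partial z+\sum_q(z\cdot B_q)(x_q^+-x_q^-).
\end{equation}
Here $q$ runs over the saddles of index $1$ in $\wt M$, and a crossing from the side of $x_q^+$ to the side of $x_q^-$ counts as $+1$.

\begin{lemma}\label{lem:equiv}
If $z$, $z'$ are admissible and $z\sim z'$, then $\Psi z\sim\Psi z'$.
\end{lemma}

\begin{proof}
Fix $k$ and a slab.
If its zero is not of index $1$, then $\Psi$ maps $\wt V_j\setminus\wt Y_{k+1}$, less the absorbed spheres, continuously to $\wt V_{j+1}\setminus\wt Y_k$, and the claim follows.

Otherwise let $P\subset\wt V_{j+1}$ be the discrete set of the points $x_q^\pm$.
Cutting along $\wt B$ and collapsing the boundary circles gives an isomorphism
\[
H_1(\wt V_j\setminus\wt Y_{k+1},\ \wt B\cap\wt V_j)\cong H_1(\wt V_{j+1}\setminus\wt Y_k,\ P).
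\]
It takes the zero class $[z-z']$ to $[\Psi z-\Psi z']$.
So $\Psi z-\Psi z'$ is a boundary plus a $1$-chain in $P$.
The latter consists of constant paths and is a boundary too.
\end{proof}

\subsection{Counting the turns: a detailed description}

\subsubsection{Edges and tails}

Fix a metric on $V$ and a small $\delta>0$; both are specified in Section~\ref{sub:model}.
Choose a finite $\delta$-net in $V\setminus(Y\cup B)$, and call its points \emph{vertices}.
Join any two vertices at distance at most $3\delta$ by an \emph{edge}.
For each $x\in V\setminus Y$ choose a \emph{tail} $\tau_x$, a path to $x$ from a vertex at distance at most $\delta$.

Edges and tails are taken to be broken geodesics with two links and of length less than $4\delta$, missing $Y$, with the break point outside $B$.
This is possible because $Y$ is countable, so the unsuitable break points form a null set.
Lift all these paths to $\wt V$.
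Extend $\tau$ linearly to $0$-chains, and put
\[
\wh z=z-\tau(\partial z).
\]
The boundary of $\wh z$ consists of vertices, and $z\sim z'$ implies $\wh z\sim\wh{z'}$.

For $x\in X$ consider the arc of the orbit from $x$ to $\Psi x$.
If the zero in its slab is a saddle-focus, at distance $\eps$ from the arc, put $d(x)=|\log\eps|$.
Otherwise put $d(x)=0$.
For $y\in Y$ define $d(y)$ in the same way, using the arc from $\Psi^{-1}y$ to $y$.
Put $d(\tau_x)=d(x)$, and $d(\alpha)=0$ for an edge $\alpha$.

\begin{lemma}[Passage Lemma]\label{lem:main}
Let $\alpha$ be a lift of an edge or of a tail $\tau_x$, $x\in X$.
Then $\alpha$ meets $\wt B$ at most twice, and
\[
\wh{\Psi\alpha}=e_\alpha+\partial U_\alpha,
\]
where $e_\alpha$ is a sum of at most $C(1+d(\alpha))$ edges with signs, and for every $y\in Y$
\[
\sum_{\tilde y\text{ over }y}|U_\alpha(\tilde y)|\le C\bigl(1+d(\alpha)+d(y)\bigr).
\]
Both $e_\alpha$ and $U_\alpha$ lie within distance $C$ of $\alpha$ in $\wt M$.
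Each lifted circle $A_p$ also has the form $e+\partial U$, with both bounds equal to $C$.
\end{lemma}

The point of the lemma is that $C$ does not depend on the distances between the points of $X$ and $Y$.

\subsubsection{The passage operator}

Call edges, tails $\tau_x$ with $x\in X$, and meridians \emph{generators}.
Choose the decompositions of Lemma~\ref{lem:main} equivariantly.
We define an equivariant linear operator $G=S+R$ on combinations of lifted generators.

The \emph{shift} $S$ moves a generator along its separatrix.
It takes $\tau_x$ to $\tau_{\Psi x}$, or to zero if $x$ is absorbed by a sink.
It takes a non-terminal meridian $\mu_y$ to $\Psi\mu_y$.
It vanishes on edges and terminal meridians.

The \emph{jump} $R$ is defined on an edge or a tail by
\[
R\alpha=e_\alpha+\sum_yU_\alpha(y)\mu_y+\sum_q(\alpha\cdot B_q)\bigl(\tau_{x_q^+}-\tau_{x_q^-}\bigr).
\]
For a terminal meridian $\mu$ write $\Psi\mu=\pm A_p=e+\partial U$, and put $R\mu=e+\sum U(y)\mu_y$.
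On other meridians $R$ vanishes.

Fix a lift of $p$.
Let $Z_1=A_p$, $Z_2$, \dots\ be the successive traces of its unstable manifold on the levels, completed by their limit points.
By induction, $Z_j$ consists of finitely many circles and arcs with ends in $\wt X$.
Indeed, such curves meet $\wt B$ transversally and away from their ends, hence finitely many times.
Thus $Z_j$ is admissible and $Z_{j+1}=\Psi Z_j$.
Let $\mu_p$ be the meridian of $y_p^+$, oriented so that $\Psi\mu_p=A_p$.

\begin{lemma}\label{lem:iterate}
For $j\ge1$ we have $Z_j\sim G^j\mu_p$.
The coefficient of $\tau_x$ in $G^j\mu_p$ equals the coefficient of $x$ in $\partial Z_j$.
\end{lemma}

\begin{proof}
For $j=1$ this follows from \eqref{eq:U}.
Assume the claim for $j$, and write $G^j\mu_p=\sum z_\alpha\alpha$.
By Lemma~\ref{lem:equiv},
\[
Z_{j+1}=\wh{Z_{j+1}}+\tau(\partial Z_{j+1})\sim\sum z_\alpha\wh{\Psi\alpha}+\tau(\partial Z_{j+1}).
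\]
By \eqref{eq:U}, the first term is equivalent to the part of $G^{j+1}\mu_p$ formed by edges and meridians.
The relation $\sim$ with $k=0$ gives $Z_j\cdot B_q=\sum z_\alpha(\alpha\cdot B_q)$, where the sum is over edges and tails.
So by \eqref{eq:boundary} and the induction hypothesis, the second term is the part of $G^{j+1}\mu_p$ formed by tails.
\end{proof}

Consider a lift of $q$ whose circle $B_q$ lies on the level of $Z_j$.
The corresponding incidence coefficient is $Z_j\cdot B_q$, up to a sign that is the same for all lifts.
By \eqref{eq:boundary} and Lemma~\ref{lem:iterate}, this is the coefficient of $\tau_q:=\tau_{x_q^+}$ in $G^{j+1}\mu_p$.

\subsection{A finite matrix}\label{sub:K}

For each generator in $V_j$, $0\le j<\sigma$, choose a lift in $\wt V_j$, all the lifts lying in one compact set.
Then $G$ becomes an infinite matrix over $\Z[\pi]$, given by $G\alpha=\sum_\beta G_{\alpha\beta}\beta$.
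The lifts of $\mu_p$ and $\tau_q$ determine lifts of $p$ and $q$.
This identifies the classes $\gamma$ with elements of $\pi$, and changes $E(\gamma)$ by a constant.

Call the edges, the tails of the points $x_q^\pm$, and the terminal meridians \emph{principal} generators.
There are finitely many of them.
For principal $\alpha$, $\beta$ and $l\ge1$ put
\[
(K_l)_{\alpha\beta}=\sum G_{\alpha\alpha_1}G_{\alpha_1\alpha_2}\cdots G_{\alpha_{l-1}\beta},\qquad K=\sum_{l\ge1}K_l,
\]
where $\alpha_1,\dots,\alpha_{l-1}$ run over the non-principal generators.
Denote by $\|K_l\|$ the sum of the absolute values of all coefficients in all entries.

\begin{proposition}\label{prop:K}
We have
\begin{equation}\label{eq:formula}
\sum_\gamma n(\gamma)\gamma=\pm\sum_{m\ge1}(K^m)_{\mu_p\tau_q}.
\end{equation}
There is an integer $k_0$ such that
\begin{equation}\label{eq:Kl}
\|K_l\|\le Cl\,|\log\eps_{\lceil l/\sigma\rceil+k_0}|.
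\end{equation}
Every $g\in\pi$ that occurs in $K_l$ satisfies
\begin{equation}\label{eq:support}
|\deg g-l/\sigma|<1,\qquad E(g)\ge cl-C.
\end{equation}
\end{proposition}

\begin{proof}
Expand $G=S+R$ in the definition of $K_l$, and consider a non-zero product.
Shifts starting from a principal generator lead only to non-principal tails, so the product contains a jump.
A jump leads to a principal generator or to a non-terminal meridian.
From the latter only shifts are possible, until a terminal meridian is reached.

Hence the product contains exactly one jump.
Before the jump it follows an outgoing separatrix from its first point; after the jump it follows an incoming separatrix to its last point.
Either part may be empty.
Given $\alpha$ and $\beta$, the product is determined by the position of the jump, so there are at most $l$ products.

The entries of $S$ are zero or belong to $\pm\pi$.
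The norm of the jump is at most $C(1+d(x)+d(y))$ by Lemma~\ref{lem:main}.
Here $x$ is among the first $l$ points of its separatrix and $y$ is among the last $l$; a term is omitted if the point is not involved.
This gives \eqref{eq:Kl}.

If $g$ occurs in $(K_l)_{\alpha\beta}$, then $g\beta$ lies $l$ levels below $\alpha$, which gives the estimate of $\deg g$.
Moreover, $\alpha$ is joined to $g\beta$ by two arcs of orbits that cross $l-1$ slabs in total, together with paths of bounded total length.
So \eqref{eq:compare} gives the estimate of $E(g)$.

Finally, cut each product in $(G^j)_{\mu_p\tau_q}$ at the principal generators and sum over $j$.
By Lemma~\ref{lem:iterate} and the paragraph after it, this yields \eqref{eq:formula}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:growth} in Theorems \ref{thm:growth} and \ref{thm:foci}]
Without saddle-foci, $\eps_k=1/3$ and $\|K_l\|\le Cl$.
If $\kappa(v)<\infty$, then $\|K_l\|$ grows at most exponentially.
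In both cases there is $r\in(0,1)$ with $\sum r^l\|K_l\|\le1/2$.

Let $l(\gamma)$ be the number of slabs between $\mu_p$ and $\gamma\tau_q$.
The norm is submultiplicative, so \eqref{eq:formula} gives
\[
\sum_\gamma|n(\gamma)|\,r^{l(\gamma)}\le\sum_{m\ge1}2^{-m}=1.
\]
If $n(\gamma)\ne0$, the class $\gamma$ contains an orbit.
Then $E(\gamma)\le L$ implies $l(\gamma)\le C(1+L)$ by \eqref{eq:compare}.
This proves \eqref{eq:growth}, modulo Lemma~\ref{lem:main}.
\end{proof}

\section{Meromorphic continuation}

\subsection{The determinant}

\begin{proof}[Proof of Theorem \ref{thm:mero} and end of the proof of Theorem \ref{thm:foci}]
Let $\Gamma=E(\pi)\subset\R$.
By \eqref{eq:compare}, $\deg$ factors through $\Gamma$.
Consider the commutative ring of formal series $\sum_{a\in\Gamma}c_ae^{-as}$ that have finitely many terms of degree below any given bound.
The substitution $g\mapsto e^{-sE(g)}$ turns $K$ into a finite matrix $K(s)$ over this ring.

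All terms of $K(s)$ have non-negative degree.
A term of degree zero leads from $V_i$ to $V_j$ with $i<j$, so these terms form a strictly triangular matrix.
Hence
\[
\Delta(s)=\det(1-K(s))=1+\text{terms of positive degree}.
\]
By \eqref{eq:formula} and Cramer's rule, $\Delta N_{pq}$ equals a minor of $1-K(s)$ multiplied by $\pm e^{as}$, where $a$ is a real constant.

Without saddle-foci, \eqref{eq:Kl} and \eqref{eq:support} show that the entries of $K(s)$ converge absolutely and locally uniformly for $\re s>0$.
So do $\Delta$ and the minor.
By \eqref{eq:growth}, $N_{pq}$ converges absolutely for large $\re s$, and there the formal identity is an identity of functions.
The mean value of $\Delta$ along a vertical line is its constant term $1$, so $\Delta\not\equiv0$.
Thus $N_{pq}$ is a quotient of two functions holomorphic for $\re s>0$.

For $\omega=df$ we have $E=\deg$, and $K$ is a matrix of power series in $t=e^{-s}$.
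By \eqref{eq:Kl} and \eqref{eq:support} they converge for $|t|<e^{-\kappa(v)}$, and the same argument applies.
\end{proof}

\subsection{Two corollaries}

Let $v$ be a transverse Riemannian gradient of a circle-valued Morse function.

\begin{corollary}
Each series $n_{pq}(t)$ either is rational or has the unit circle as its natural boundary.
\end{corollary}

\begin{proof}
By P\'olya's theorem \cite{Po}, an integer power series is rational if it extends meromorphically to a simply connected domain whose conformal radius at $0$ exceeds $1$.
Theorem~\ref{thm:mero} and a continuation across an arc of the circle provide such a domain.
\end{proof}

If the closed orbits of $v$ are non-degenerate, put
\[
\zeta(t)=\exp\sum_o\frac{i(o)}{m(o)}\,t^{\deg o}.
\]
The sum is over all closed orbits, including multiple ones; $i(o)=\pm1$ is the Lefschetz index and $m(o)$ is the multiplicity.

\begin{corollary}
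Suppose that $M$ is oriented, the closed orbits are non-degenerate, and the Novikov complex is acyclic over $\mathbb Q((t))$.
Then $\zeta$ converges near $0$ and extends meromorphically to the unit disc.
\end{corollary}

\begin{proof}
By the theorem of Hutchings and Lee \cite{HL1,HL2,H}, the product of $\zeta$ and the Reidemeister torsion of the Novikov complex equals, up to $\pm t^k$, the torsion of the infinite cyclic cover.
The latter is a non-zero rational function.
The torsion of the Novikov complex is a quotient of products of non-zero minors of the matrices $(n_{pq})$.
Apply Theorem~\ref{thm:mero}.
\end{proof}

\subsection{Realization of sequences}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $D\subset S^2$ be the square $[0,1]^2$, with coordinates $(\xi_1,\xi_2)$, with half-discs attached on the left and on the right.
Let $F\colon S^2\to S^2$ be Smale's horseshoe.
It maps $D$ into its interior.
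It is affine and diagonal on the strips $\xi_1\in[0,\frac13]$ and $\xi_1\in[\frac23,1]$, where it takes $\xi_1$ to $3\xi_1$ and $3-3\xi_1$, respectively.
It sends the middle strip to the right half-disc, and both half-discs to the left one.

Choose $\xi_*\in[\frac23,1]$ whose $k$-th iterate lies in $[\frac23,1]$ if $c_k=1$, and in $[0,\frac13]$ if $c_k=0$.
Take a horizontal segment $J_1=[0,\xi_*]\times\{\xi_2^0\}$ inside $D$ and below $F(D)$.
Take a vertical segment $J_2\subset\{\xi_1=\frac12\}$ inside $D$, disjoint from $J_1$, whose interior contains $F(D)\cap\{\xi_1=\frac12\}$.

The suspension of $F$ is a flow on $S^2\times S^1$ transversal to the fibers.
We use the standard birth of two critical points of indices $2$ and $1$ in a flow box \cite[Lemma~8.2]{Mi}, with the Euclidean gradient.
The function in this model is even in both transversal coordinates.
So the two-dimensional invariant manifolds lie in two perpendicular invariant planes.
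They intersect transversally along one orbit, and leave the box through two open straight segments whose ends lie on separatrices.

Insert a pair $p$, $q'$ in a thin box around $J_1$, just before the zero fiber, so that the closure of $W^u(p)$ leaves the box through $J_1$.
Insert a pair $p'$, $q$ in a thin box around $J_2$, just after this fiber, so that the closure of $W^s(q)$ enters the box through $J_2$.
The resulting field is a gradient near its zeros, and the function decreases along it elsewhere.
By a partition of unity it is a Riemannian gradient.

Orbits starting in $D$ never enter the first box.
An orbit that passes through the second box goes to the half-discs and never returns to that box; the same is true for $F$.
Hence the orbits from $p$ to $q$ that make $k$ turns correspond to the points of $F^k(J_1)\cap J_2$.

At these points $F^k(J_1)$ is horizontal.
The ends of $F^k(J_1)$ miss $J_2$, and the ends of $J_2$ miss $F^k(J_1)$.
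There are no other connections outside the boxes, so the field is transverse.

For $k\ge1$ the path $F^k(J_1)$ lies in $F(D)$.
It starts to the left of the line $\xi_1=\frac12$, and ends to the right of it exactly when $c_k=1$.
With suitable orientations, $n_k=F^k(J_1)\cdot J_2=c_k$.
\end{proof}

\section{Asymptotics of the number of turns}\label{sec:turns}

Here we prove Lemma~\ref{lem:main}, which completes the proofs of Theorems \ref{thm:growth}, \ref{thm:mero} and~\ref{thm:foci}.

\subsection{The correspondence map of a saddle}\label{sub:model}

Near a saddle of index $1$ choose coordinates $(w,u)\in\R^2\times\R$ in which the stable manifold is $\{u=0\}$ and the unstable one is $\{w=0\}$.
After division by a positive function, the field becomes
\begin{equation}\label{eq:model}
\dot w=\Lambda w+h(w,u),\qquad\dot u=u,
\end{equation}
where $h(0,u)=0$ and $\|D_wh\|\le C(|w|+|u|)$.

Put $\Lambda$ in real Jordan form, with a small nilpotent part.
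For a saddle-focus, $\Lambda$ is multiplication by a complex number; let $b$ be its imaginary part.
For other saddles put $b=0$.
After a rescaling, the box $|w|\le1$, $|u|\le1$ lies inside the slab, and $\langle w,\dot w\rangle\le-c|w|^2$ in it.
We consider the half $u\ge0$; the other half is treated in the same way.

A point $x=(\theta_x,u_x)$ of the cylinder $|w|=1$, $0<u\le1$, has \emph{depth} $T_x=-\log u_x$.
Write its orbit as $(x(t),e^t)$, $-T_x\le t\le0$, and put $\Phi(x)=x(0)$.
The \emph{correspondence map} $\Phi$ is a diffeomorphism of the cylinder onto the punctured closed unit disc.
It extends continuously by $\Phi(\theta,0)=0$.
The depth of a point of the disc is the depth of its preimage.
The center and the circle $u=0$ have infinite depth.

At the time $-T_x/2$ the orbit is within distance $Ce^{-cT_x}$ of the saddle.
Therefore, if a point $z\in X\cup Y$ lies on this orbit and $d(z)$ refers to this slab, then
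\begin{equation}\label{eq:depth}
|b|\,T_x\le C(1+d(z)).
\end{equation}

For small $u_0$, the flow identifies the band $|w|=1$, $|u|\le u_0$ with a neighborhood of $B_q$.
It identifies small round discs in $\{u=\pm1\}$, containing the image of the band, with neighborhoods of $x_q^\pm$.
In these coordinates $\Psi=\Phi$.
For a saddle of index $2$ apply the construction to $-v$.
The band is then a neighborhood of $A_p$, the discs are neighborhoods of $y_p^\pm$, and $\Psi=\Phi^{-1}$.

Choose the metric on $V$ to be the flat one on the bands around the circles $B_q$ and on the discs around the points $y_p^\pm$.
Choose $\delta$ so small that:
\begin{itemize}
\item discs of radius $20\delta$ are convex and carry normal coordinates;
\item the $20\delta$-neighborhood of $B_q$ lies in its band;
\item the $20\delta$-neighborhoods of $y_p^\pm$ lie in the $\Phi$-images of the half-bands.
\end{itemize}

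\subsection{Turns near a saddle}

For a plane path that misses a point $y$, the \emph{angle around $y$} is the increment of $\arg(\,\cdot-y)$ along the path.

\begin{lemma}[Asymptotic Lemma]\label{lem:asym}
Let $I$ be a straight segment from $x_1$ to $x_2$ in the cylinder $S^1\times[0,1]$ that goes around it at most once.
Let $y\notin\Phi(I)$ be a point of the open unit disc.
Then the angle of $\Phi(I)$ around $y$ equals
\[
b\,\bigl(\min(T_{x_2},T_y)-\min(T_{x_1},T_y)\bigr)+O(1),
\]
uniformly in $I$ and $y$.
\end{lemma}

\begin{proof}
We may assume that $I$ misses the circle $u=0$.
Otherwise $y\neq0$, and either $\Phi(I)$ is a point or we pass to the limit over subsegments.

For $y=0$ put $y(t)\equiv0$.
For $y\ne0$ let $(y(t),e^t)$, $-T_y\le t\le0$, be the orbit with $y(0)=y$.
Put $\theta_y=y(-T_y)$, and continue the path outside the unit disc by $y(t)=e^{-T_y-t}\theta_y$ for $t<-T_y$.
For $x\in I$ we have $x(t)\ne y(t)$ on $[-T_x,0]$.
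Let $\Theta(x)$ be the increment of $\arg(x(t)-y(t))$ over this interval.
Put $T=\min(T_x,T_y)$.

\emph{Step 1. Two orbits.}
We claim that
\begin{equation}\label{eq:Theta}
\Theta(x)=bT+O(1).
\end{equation}
For $-T_x\le t<-T$, the vector $y(t)-x(t)$ has a positive scalar product with $\theta_y$.
So this interval contributes at most $\pi$.

On $[-T,0]$ the difference $z=x-y$ satisfies $\dot z=(\Lambda+Q(t))z$, where $Q(t)$ is the mean of $D_wh(\cdot,e^t)$ over the segment from $y(t)$ to $x(t)$.
Both $|x(t)|$ and $|y(t)|$ are at most $e^{-c(t+T)}$.
Hence
\begin{equation}\label{eq:Q}
\|Q(t)\|\le C\bigl(e^{-c(t+T)}+e^{t}\bigr),\qquad\int_{-T}^0\|Q\|\,dt\le C.
\end{equation}
Let $\vartheta=\arg z$, and denote by $\rho(t)$ the contribution of $Q$ to $\dot\vartheta$, so that $|\rho|\le\|Q\|$.
There are three cases.

If the eigenvalues of $\Lambda$ are not real, then $\dot\vartheta=b+\rho$, and \eqref{eq:Theta} follows.

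If they are real and distinct, then $\dot\vartheta=a\sin2\vartheta+\rho$ with $a\ne0$.
Let $H_\pm$ be primitives of $\max(0,\mp a\sin2\vartheta)$.
Each of them is the sum of a periodic function and a linear function with positive slope.
We have
\[
\frac d{dt}H_+(\vartheta)\le|a\rho|,\qquad\frac d{dt}H_-(\vartheta)\ge-|a\rho|.
\]
By \eqref{eq:Q}, the increment of $\vartheta$ is bounded from both sides.

If the eigenvalues are equal, split $[-T,0]$ into halves.
On the half adjacent to the end $t_*$ put $z=e^{(t-t_*)\Lambda}\eta$.
The equation for $\eta$ is linear, with a matrix of norm at most $C(1+|t-t_*|)^2e^{-c|t-t_*|}$.
Hence $\arg\eta$ has bounded variation.
The operators $e^{t\Lambda}$ have no negative eigenvalues, so $|\arg z-\arg\eta|<\pi$.
This proves \eqref{eq:Theta}.

\emph{Step 2. A segment of orbits.}
The map $(x,t)\mapsto x(t)-y(t)$ does not vanish on the set $x\in I$, $-T_x\le t\le0$.
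So the angle of $\Phi(I)$ around $y$ equals $\Theta(x_2)-\Theta(x_1)$ plus the increment of $\arg(\theta_x-y(-T_x))$ along $I$.
It remains to bound this increment.

The depth is monotone on $I$, so $I$ splits into at most two parts.
Where $T_x<T_y$, the point $y(-T_x)$ lies in the open unit disc.
There $\theta_x-y(-T_x)$ has a positive scalar product with $\theta_x$, and the increment is at most $3\pi$ in absolute value.
Where $T_x\ge T_y$, the vector $y(-T_x)-\theta_x$ has a positive scalar product with $\theta_y$, and the increment is at most $\pi$ in absolute value.
\end{proof}

\subsection{Turns of a regular path}

\begin{lemma}\label{lem:regular}
Consider piecewise smooth paths $z$ in $\wt V\setminus\wt Y$ with uniformly bounded length, curvature and number of pieces.
Then $\wh z=e+\partial U$, where $e$ is a sum of a bounded number of edges with signs, and $\sum_{\tilde y\text{ over }y}|U(\tilde y)|$ is bounded uniformly in $z$ and $y\in Y$.
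Both $e$ and $U$ lie within distance $10\delta$ of $z$.
\end{lemma}

\begin{proof}
Cut $z$ into a bounded number of smooth arcs of length less than $\delta$.
Such an arc, the tails of its ends, and the edge joining their vertices form a loop in a disc of radius $10\delta$.
Fill the loop inside this disc.
The disc contains at most one lift of any point of $Y$.

In normal coordinates the loop consists of a bounded number of arcs, each of which is a graph over some line.
The angle of a graph around any point is less than $2\pi$ in absolute value, since the graph misses one of the two rays from that point perpendicular to the line.
So the local degrees of the filling are bounded.
Add up over the arcs; the intermediate tails cancel.
\end{proof}

\subsection{Proof of the Passage Lemma}

The statement about $A_p$ follows from Lemma~\ref{lem:regular}.
Let $\alpha\subset\wt V_j$ be an edge or a tail.
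A link of $\alpha$ that meets $\wt B$ is a straight segment in the band with ends outside $\wt B$.
So $\alpha$ meets $\wt B$ at most twice.
Arcs of orbits inside one slab have uniformly bounded length, hence all the chains constructed below lie at a bounded distance from $\alpha$.

\paragraph{Regular passage}
Suppose that the zero in the slab is a sink or a source, or that $\alpha$ stays at distance at least $\delta$ from the lifts of the set $B_q$ or $\{y_p^\pm\}$ of this slab.
Then $\Psi\alpha$ is zero, or $\Psi$ and its inverse have uniformly bounded derivatives along these paths.
Lemma~\ref{lem:regular} applies to $\Psi\alpha$.

In the remaining cases $\alpha$ lies in a band or a disc of Section~\ref{sub:model}.
The flow carries these sets into a box around the saddle, so they lift homeomorphically to $\wt M$.
Each lift contains at most one point over a given $y\in Y$.

\paragraph{A saddle of index $1$}
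The chain $\Psi\alpha$ consists of at most three paths.
Each of them, $z$, lies in the disc around $x_q^+$ or $x_q^-$, and is the $\Phi$-image of at most two straight segments.
Join its ends in this disc by a broken line $z'$ with two links that misses $Y$.
Then $z-z'=\partial U$ with $U$ in the disc.

By Lemma~\ref{lem:asym} and \eqref{eq:depth}, for $y\in Y$ in the disc,
\[
|U(y)|\le C(1+|b|T_y)\le C(1+d(y)).
\]
Now $\wh z=\wh{z'}+\partial U$, and Lemma~\ref{lem:regular} applies to $z'$.

\paragraph{A saddle of index $2$}
Here $\alpha$ is a broken line with two links in the punctured disc.
Let $T_1$, $T_2$ be the depths of its ends.
Each end is one of finitely many vertices, or the point $x$ with $\alpha=\tau_x$.
So \eqref{eq:depth} gives $|b|(T_1+T_2)\le C(1+d(\alpha))$.

The path $\Psi\alpha=\Phi^{-1}\alpha$ lies in the open half-band.
Join its ends there by a broken line $z'$ that misses $Y$ and has two links, each going around the band at most once.
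Apply Lemma~\ref{lem:asym} to the two links.
The terms coming from the break point cancel.
Hence the loop $\alpha-\Phi z'$ makes at most $C(1+d(\alpha))$ turns, in absolute value, around any point that it misses.

Let $m$ be its number of turns around the center.
With the appropriate orientation of $A_p$, the cycle $\Psi\alpha-z'-mA_p$ bounds a chain $U$ in the closed half-band.
The map $\Phi$ collapses $A_p$ to the center and is a homeomorphism elsewhere, and $Y$ misses $A_p$.
So for $y\in Y$ in the half-band, $U(y)$ is, up to sign, the number of turns of $\alpha-\Phi z'$ around $\Phi(y)$.
Thus
\[
\wh{\Psi\alpha}=\wh{z'}+mA_p+\partial U,\qquad |m|,\ |U(y)|\le C(1+d(\alpha)).
\]
Applying Lemma~\ref{lem:regular} to $z'$ and $A_p$ completes the proof of Lemma~\ref{lem:main}. \qed

\section{Further problems}

\subsection{Scope of the method}

Dimension three is used in one essential way.
On a level surface, the trace of a two-dimensional unstable manifold is a curve bounded by points, and the relative position of two moving points is described by one angle.
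We make no claim about higher dimensions.
Signs are essential too: our estimates do not bound the unsigned number of connecting orbits, which appears in Arnold's formulation \cite{A}.

\subsection{Realization problems}

For a Riemannian gradient of a circle-valued function, the proof presents $n_{pq}(t)$, up to a power of $t$, as a quotient of integer power series with coefficients of polynomial growth.
Theorem~\ref{thm:real} realizes a continuum of such quotients.

\begin{problem}
Describe all the series $n_{pq}(t)$ that occur for transverse Riemannian gradients on three-manifolds.
\end{problem}

\begin{problem}
Is the radius $e^{-\kappa}$ in Theorem~\ref{thm:foci} optimal for each $\kappa\in(0,\infty)$?
\end{problem}

\end{document}
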